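\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Num}{\mathrm{Num}}

\title{A Short Proof that Numerical Godeaux Surfaces have\\ at most six disjoint $(-2)$-curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{{\itshape Mathematics Subject Classification (2020)}: 14J29.}
\footnotetext{Keywords: Godeaux surface, $(-2)$-curve, double cover, intersection form.}}

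\begin{abstract}
We give a short proof of the theorem of Chen and Shin that no complex numerical Godeaux surface carries seven pairwise disjoint $(-2)$-curves. Four of the seven curves would be the branch locus of a double cover, and the rational intersection form of that cover would have determinant $\pm2^{15}$ in a suitable basis, contrary to Poincar\'e duality. Only textbook facts about surfaces are used.
\end{abstract}

\section{Introduction}

All surfaces in this paper are complex. A numerical Godeaux surface is a smooth minimal surface of general type with $p_g=0$ and $K^2=1$ (see \cite{Reid}), and a $(-2)$-curve is a curve $C\cong\PP^1$ with $C^2=-2$. The two usual tools for bounding the number of disjoint $(-2)$-curves on a surface are Miyaoka's inequality \cite{Miyaoka} and the binary code formed by the even sets of such curves \cite{Beauville,DMP,Keum}.

For a numerical Godeaux surface $Y$, write $\mu(Y)$ for the largest number of pairwise disjoint $(-2)$-curves on $Y$. Miyaoka's inequality yields $\mu(Y)\le7$. The value $7$ appears as an undecided case in Keum's study of surfaces with many nodes \cite[Remark~4.10~(2)]{Keum}, and it was recently ruled out by Chen and Shin. Our purpose is to give a simpler proof of their result.

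\begin{thm}[{\cite[Theorem~1.1]{CS}}]\label{thm:main}
If $Y$ is a smooth minimal surface of general type with $p_g(Y)=0$ and $K_Y^2=1$, then
\[
\mu(Y)\le 6.
\]
\end{thm}

\begin{rem}
Equality holds for the minimal resolutions of the six-nodal Godeaux surfaces found by Rito \cite{Rito}. For the consequences of Theorem~\ref{thm:main} for involutions on surfaces with $p_g=0$ and $K^2=7$ or $8$, see \cite[Theorems~1.3 and~1.5]{CS}.
\end{rem}

Our proof uses a single double cover $Z\to Y$, branched along four of seven given curves. A cup product argument shows that $b_1(Z)=0$, so that $b_2(Z)=12$. Nine classes on $Z$ come from $Y$, and three more come from the three remaining curves, which split in $Z$. The determinant of these twelve classes is $\pm2^9\cdot4^3$, whereas Poincar\'e duality requires a square up to sign.

The proof in \cite{CS} also ends with a non-square determinant, but on a bidouble cover. To build that cover and the classes on it, the authors use the structure of the torsion group of $Y$, the lattice $E_8$, and the discriminant of the primitive closure of the seven curves. To prove that the intermediate double covers are regular, they use Debarre's inequality and the theorem that a minimal surface with $p_g=q=1$ and $K^2=2$ has an Albanese pencil of genus $2$. Neither the bidouble cover nor any of these results is needed below. About the torsion group we need only a crude bound, which follows at once from Noether's inequality.

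Several ingredients are borrowed. The plan of contradicting unimodularity on a cover is that of Chen and Shin, and the determinant \eqref{eq:isotropic} occurs in \cite[Proposition~3.1]{CS}, with an Albanese fibre in place of our cup product. Multiplying anti-invariant $1$-forms to obtain a form on the quotient is an idea going back to de Franchis. The dimension count in Subsection~\ref{sec:code} is the standard one of \cite{Beauville,DMP}. Finally, Ruberman and Starkston \cite{RS} (see also \cite{Golla}) excluded topological realizations of the Fano plane by a double cover branched along four of seven disjoint $(-2)$-spheres, making use of the lifts of the other three. Their base manifold has $b_2=8$, and considerations of rank and signature suffice. For $b_2=9$ these give no contradiction, and the determinant takes their place.

Section~\ref{sec:prelim} lists the standard facts that we use, and Section~\ref{sec:proof} contains the proof.

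\section{Preliminaries and notation}\label{sec:prelim}

Surfaces are smooth, projective and connected. We write $e(X)$ for the topological Euler number of a surface $X$, $b_k(X)$ for its Betti numbers, and $\equiv$ for linear equivalence. For $v_1,\dots,v_n\in H^2(X,\QQ)$ we put $\det(v_1,\dots,v_n):=\det(v_i\cdot v_j)_{1\le i,j\le n}$.

\begin{lem}\label{lem:square}
If $n=b_2(X)$, then $|\det(v_1,\dots,v_n)|$ is the square of a rational number.
\end{lem}

\begin{proof}
By Poincar\'e duality, a $\ZZ$-basis of $H^2(X,\ZZ)/\mathrm{torsion}$ has determinant $\pm1$. If $A$ is the rational matrix expressing the $v_i$ in this basis, then $\det(v_1,\dots,v_n)=\pm(\det A)^2$.
\end{proof}

A minimal surface of general type satisfies $\chi(\mO)\ge1$ and Noether's inequality $K^2\ge2p_g-4$ \cite[Chapter~VII]{BHPV}. In particular a numerical Godeaux surface $Y$ has $q(Y)=0$ and $\chi(\mO_Y)=1$, and with Noether's formula we get
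\[
e(Y)=11,\qquad b_1(Y)=0,\qquad b_2(Y)=9.
\]
The exponential sequence gives $\Pic(Y)=H^2(Y,\ZZ)\cong\Num(Y)\oplus T$, where $T$ is the torsion subgroup and $\Num(Y)$ is a unimodular lattice of rank $9$. By the Hodge index theorem, the orthogonal complement of $K_Y$ in $H^2(Y,\QQ)$ is negative definite.

Let $B\subset Y$ be a nonempty smooth curve, possibly disconnected, with $B\equiv2L$ for some divisor $L$. Then there are a surface $Z$ and a double cover $\pi\colon Z\to Y$ branched exactly along $B$ \cite[I.17]{BHPV}. One has
\begin{equation}\label{eq:cover}
e(Z)=2e(Y)-e(B),\qquad \pi^*u\cdot\pi^*v=2\,u\cdot v\quad\text{for } u,v\in H^2(Y,\QQ).
\end{equation}
As for any quotient by a finite group, $\pi^*$ identifies $H^k(Y,\QQ)$ with the part of $H^k(Z,\QQ)$ fixed by the covering involution \cite[Chapter~III]{Bredon}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Suppose that $C_1,\dots,C_7$ are pairwise disjoint $(-2)$-curves on $Y$. By adjunction, $K_Y\cdot C_i=0$ for all~$i$.

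\subsection{Double covers branched along four $(-2)$-curves}\label{sec:regular}

Let $\pi\colon Z\to Y$ be a double cover branched along four of the $C_i$; we show in Subsection~\ref{sec:code} that one exists. Over each of the seven curves there is a curve $C_i'\subset Z$ mapping isomorphically onto $C_i$. Indeed, if $C_i$ is a branch curve, we take its reduced preimage. Otherwise $\pi$ is \'etale over the simply connected curve $C_i$, so $\pi^{-1}(C_i)$ consists of two disjoint $(-2)$-curves $C_i'$ and $C_i''$.

\begin{prop}\label{prop:regular}
We have $b_1(Z)=0$.
\end{prop}

\begin{proof}
Let $a,b\in H^1(Z,\QQ)$. Since $b_1(Y)=0$, the covering involution acts as $-1$ on $H^1(Z,\QQ)$. It therefore fixes $a\cup b$, so $a\cup b=\pi^*f$ for some $f\in H^2(Y,\QQ)$. As $a\cup a=0$ and $H^1(C_i',\QQ)=0$, we have
\[
2f^2=(a\cup b)^2=0,\qquad f\cdot C_i=\int_{C_i'}a\cup b=0\quad(1\le i\le7).
\]
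Hence
\begin{equation}\label{eq:isotropic}
\det(K_Y,f,C_1,\dots,C_7)=2^7(K_Y\cdot f)^2,
\end{equation}
and Lemma~\ref{lem:square} forces $K_Y\cdot f=0$. Since also $f^2=0$, the Hodge index theorem gives $f=0$.

Thus the cup product vanishes identically on $H^1(Z,\QQ)$, and so on $H^1(Z,\CC)$. But a nonzero holomorphic $1$-form $\omega$ on $Z$ would be closed and would satisfy $\int_Z\sqrt{-1}\,\omega\wedge\bar\omega\wedge\kappa>0$ for a K\"ahler form $\kappa$. Therefore $b_1(Z)=2h^0(Z,\Omega^1_Z)=0$.
\end{proof}

\subsection{The binary code is nonzero}\label{sec:code}

\begin{prop}\label{prop:even}
The sum of some four of the curves $C_1,\dots,C_7$ is divisible by $2$ in $\Pic(Y)$.
\end{prop}

\begin{proof}
Put $d=|T|$. Since $H_1(Y,\ZZ)\cong T$, the surface $Y$ has a connected \'etale cover of degree $d$. This cover is minimal of general type with $K^2=\chi(\mO)=d$, hence with $p_g\ge d-1$. Noether's inequality gives $d\ge2(d-1)-4$, that is, $d\le6$. In particular $\dim_{\FF_2}T/2T\le2$.

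The intersection form is nondegenerate on $\Num(Y)/2\Num(Y)\cong\FF_2^9$. The $C_i$ span a totally isotropic subspace of it, which has dimension at most $4$. Their span in
\[
\Pic(Y)/2\Pic(Y)\cong\Num(Y)/2\Num(Y)\oplus T/2T
\]
thus has dimension at most $4+2<7$. So $\sum_{i\in I}C_i\equiv2L$ for some nonempty $I\subset\{1,\dots,7\}$ and some divisor $L$. By Riemann--Roch, $L^2+K_Y\cdot L=-|I|/2$ is an even integer. Hence $|I|=4$.
\end{proof}

\subsection{The determinant of the cover and a contradiction}

By Proposition~\ref{prop:even}, we may number the curves so that there is a double cover $\pi\colon Z\to Y$ branched along $C_1+C_2+C_3+C_4$. By \eqref{eq:cover}, $e(Z)=2\cdot11-4\cdot2=14$, and so $b_2(Z)=12$ by Proposition~\ref{prop:regular}.

Let $u_1,\dots,u_9$ be a $\ZZ$-basis of $\Num(Y)$. In the notation of Subsection~\ref{sec:regular}, put
\[
D_j:=C_j'-C_j''\qquad(j=5,6,7).
\]
The $D_j$ are pairwise orthogonal and satisfy $D_j^2=-4$. They are orthogonal to every $\pi^*u_i$, because $\pi_*D_j=0$. Since $\pi^*$ doubles intersection numbers and $\det(u_1,\dots,u_9)=\pm1$, we obtain
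\[
|\det(\pi^*u_1,\dots,\pi^*u_9,D_5,D_6,D_7)|=2^9\cdot4^3=2^{15}.
\]
This is not the square of a rational number, contrary to Lemma~\ref{lem:square}. Theorem~\ref{thm:main} is proved. \qed

\begin{thebibliography}{99}

\bibitem{BHPV}
W.~Barth, K.~Hulek, C.~Peters and A.~Van de Ven, \emph{Compact Complex Surfaces}, 2nd ed., Springer, Berlin, 2004.

\bibitem{Beauville}
A.~Beauville, \emph{Sur le nombre maximum de points doubles d'une surface dans $\PP^3$ $(\mu(5)=31)$}, Journ\'ees de G\'eom\'etrie Alg\'ebrique d'Angers (1979), Sijthoff \& Noordhoff, 1980, 207--215.

\bibitem{Bredon}
G.~E.~Bredon, \emph{Introduction to Compact Transformation Groups}, Academic Press, New York, 1972.

\bibitem{CS}
Y.~Chen and Y.~Shin, \emph{Numerical Godeaux surfaces with many disjoint $(-2)$-curves and applications}, arXiv:2608.27317.

\bibitem{DMP}
I.~Dolgachev, M.~Mendes Lopes and R.~Pardini, \emph{Rational surfaces with many nodes}, Compositio Math. \textbf{132} (2002), 349--363.

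\bibitem{Golla}
M.~Golla, \emph{Surfaces in 4-manifolds and complex curves}, arXiv:2512.09181.

\bibitem{Keum}
J.~Keum, \emph{Projective surfaces with many nodes}, arXiv:0908.4372.

\bibitem{Miyaoka}
Y.~Miyaoka, \emph{The maximal number of quotient singularities on surfaces with given numerical invariants}, Math. Ann. \textbf{268} (1984), 159--171.

\bibitem{Reid}
M.~Reid, \emph{Surfaces with $p_g=0$, $K^2=1$}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{25} (1978), 75--92.

\bibitem{Rito}
C.~Rito, \emph{Computation of singular Godeaux surfaces and a new explicit fake quadric}, with an appendix by C.~Gleissner and N.~Ruhland, arXiv:2509.08198.

\bibitem{RS}
D.~Ruberman and L.~Starkston, \emph{Topological realizations of line arrangements}, arXiv:1606.01776.

\end{thebibliography}

\end{document}
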